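\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem*{Lem}{Lemma}
\newtheorem*{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{Rem}{Remark}
\newcommand{\A}{\mathfrak A}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Standardness as a choice of numbering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vershik's standardness criterion recognizes the Bernoulli filtrations among the homogeneous ones. His isomorphism theorem extends this fact to filtrations of finite type. We derive both results from one short lemma on numbering the vertices of finite trees. In the inhomogeneous case the couplings in the criterion must be understood as isomorphisms of trees: with Kantorovich couplings the isomorphism theorem is false. We also prove that the criterion with the latter couplings is equivalent to the collapse of the iterated metrics.
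\end{abstract}

\section{Introduction}

Let $(X,\mu)$ be a Lebesgue space with a continuous measure. A filtration is a sequence of $\sigma$-algebras
$$\A_0\supset\A_1\supset\A_2\supset\cdots,$$
where $\A_0$ consists of all measurable sets. It is ergodic if $\bigcap_n\A_n$ is trivial, and Bernoulli if $\A_n=\sigma(y_k:k>n)$ for independent random variables $y_1,y_2,\dots$. Two filtrations are finitely isomorphic if, for each $n$, some isomorphism of the measure spaces matches their $\sigma$-algebras with indices at most $n$. The basic problem is to decide when a single isomorphism serves for all $n$.

In \cite{V15}, Vershik calls an ergodic filtration standard if its iterated Kantorovich metrics collapse to a point, and states the following.
\begin{itemize}
\item[(A)] Standardness does not depend on the initial metric and is equivalent to a criterion expressed through couplings of finite trees (Theorems 1 and 2 there).
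\item[(B)] Standard ergodic Markov filtrations of finite type that are finitely isomorphic are isomorphic (Theorem 4 there).
\end{itemize}
Statement (B) generalizes his theorem of 1970 \cite{V70,V94}:
\begin{itemize}
\item[(C)] A homogeneous filtration satisfies the criterion if and only if it is Bernoulli.
\end{itemize}

A coupling of trees has two meanings in \cite{V15}. In (A) it is a Markov coupling, which may split mass. The proof of (B), and Example 2 which follows it, require an isomorphism of trees. For homogeneous filtrations the two criteria agree, but in general they do not, and \emph{statement (B) is false if standardness is defined literally by the Kantorovich metrics}; see Section~\ref{ex}.

We prove (A) and (C) as stated. We prove (B) for the criterion with isomorphisms, and in a stronger form: only trees of the same type are compared, and neither ergodicity nor the Markov property is assumed. This is Theorem~\ref{main}. Its proof occupies Sections~\ref{num} and~\ref{iso} and needs only Section~\ref{trees} and Definition~\ref{rigid}.

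\section{Filtrations, trees, and metrics}

\subsection{Filtrations of finite type}\label{trees}

Let $\xi_n$ be the measurable partition corresponding to $\A_n$. We call its elements \emph{$n$-blocks}, write $C_n(x)$ for the one containing $x$, and denote the conditional measure on a block $C$ by $\mu^C$. As in \cite{V15}, all filtrations are of \emph{finite type}: the blocks are finite, and for each $n$ only finitely many probability vectors occur as their conditional measures. We discard a null set so that each point has positive conditional measure in each of its blocks.

The \emph{children} of an $n$-block $C$ are the $(n-1)$-blocks $D\subset C$, and the \emph{weight} of $D$ is $\mu^C(D)$. In this way a block becomes a tree. An \emph{isomorphism} of two $n$-blocks is a bijection that preserves the conditional measure and the partitions into $k$-blocks for all $k<n$. The \emph{type} of a block is its isomorphism class. Each level has finitely many types. Let $X_t$ be the union of the blocks of type $t$; types with $\mu(X_t)=0$ are discarded. Finitely isomorphic filtrations have the same numbers $\mu(X_t)$, and this is all we shall use about finite isomorphism.

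Identify $X$ mod $0$ with $[0,1)$. If the points of a block are listed in increasing order, then the block, together with any given finite-valued function on it, is described by one of finitely many patterns. When we choose a numbering or an isomorphism on every block, the choice is made pattern by pattern, and is therefore measurable.

\subsection{Markov couplings and iterated metrics}

\emph{Markov couplings} of two $n$-blocks are defined by induction on $n$. Two points have just one coupling. For $n\ge1$, take a coupling $\pi$ of the weight vectors of the children, take a Markov coupling $\psi_{D,D'}$ for each pair of children, and form $\sum\pi(D,D')\psi_{D,D'}$.

For a bounded measurable function $c\ge0$ on $X\times X$, let $c_n(C,C')$ be the minimum of $\int c\,d\psi$ over the Markov couplings $\psi$ of the $n$-blocks $C,C'$. We also write $c_n(x,y)$ for $c_n(C_n(x),C_n(y))$. The $\psi_{D,D'}$ can be optimized separately, so
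\begin{equation}\label{rec}
c_0=c,\qquad c_n(C,C')=\min_\pi\sum_{D,D'}\pi(D,D')\,c_{n-1}(D,D').
\end{equation}
Thus, for a semimetric $\rho$, the $\rho_n$ are the iterated Kantorovich semimetrics of \cite{V15}.

Suppose that $c(z,z')\le Lc'(z,z')+h(z)+h(z')$. Integrating against a coupling that is optimal for $c'$, and then over the pairs of blocks, gives
\begin{equation}\label{comp}
\iint c_n\,d\mu\,d\mu\le L\iint c'_n\,d\mu\,d\mu+2\int h\,d\mu .
\end{equation}

\section{Standardness and the two forms of the criterion}

\subsection{The criterion with Markov couplings}

Fix a totally bounded metric $\rho$ on $X$ whose Borel sets generate $\A_0$ mod $0$, for example a metric of a Markov compactum. For a function $f$, put $\rho^f(x,y)=|f(x)-f(y)|$.

\begin{Def}[\cite{V15}]\label{std}
A filtration is \emph{standard} if it is ergodic and $\iint\rho_n\,d\mu\,d\mu\to0$. It satisfies the \emph{Markov criterion} if $(\rho^f)_n\to0$ in measure on $X\times X$ for every bounded measurable $f$.
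\end{Def}

\begin{Th}\label{markov}
A filtration is standard if and only if it satisfies the Markov criterion. In particular, standardness is an isomorphism invariant and does not depend on $\rho$.
\end{Th}

\begin{proof}
The $(\rho^f)_n$ are uniformly bounded, so convergence in measure is the same as convergence in mean.

Let the filtration be standard. Given $f$ and $\eps>0$, choose a Lipschitz function $\varphi$, with constant $L$ say, such that $h=|f-\varphi|$ has integral less than $\eps$. Then \eqref{comp}, with $c=\rho^f$ and $c'=\rho$, gives $\limsup_n\iint(\rho^f)_n\le2\eps$.

Conversely, assume the criterion. Divide $X$ into finitely many measurable sets of diameter less than $\eps$, and let $f(x)$ be the index of the set containing $x$. Then $\rho\le(\operatorname{diam}X)\rho^f+\eps$, and \eqref{comp} gives $\limsup_n\iint\rho_n\le\eps$. Finally, if $f$ is the indicator of a set from $\bigcap_n\A_n$, then $(\rho^f)_n=\rho^f$ almost everywhere. Hence $f$ is constant mod $0$, and the filtration is ergodic.
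\end{proof}

\subsection{The criterion with isomorphisms}

For a measurable function $f$ with finitely many values and two blocks $C,C'$ of the same type, put
$$d_f(C,C')=\min_\sigma\ \mu^C\{z:f(z)\ne f(\sigma z)\},$$
where $\sigma$ runs over the isomorphisms $C\to C'$.

\begin{Def}\label{rigid}
A filtration satisfies the \emph{rigid criterion} if, for every such $f$,
$$\Delta_n(f):=\sum_t\frac1{\mu(X_t)}\int_{X_t}\int_{X_t}d_f\bigl(C_n(x),C_n(y)\bigr)\,d\mu(x)\,d\mu(y)\longrightarrow0,$$
the sum being over the types of level $n$.
\end{Def}

This definition is modelled on Vershik's later survey \cite[Section 5.3]{V17}. There the criterion is stated with isomorphisms of trees for filtrations finitely isomorphic to Bernoulli ones, and the general case is obtained by mixing.

The rigid criterion follows from the criterion of \cite{V15} when the couplings in the latter are taken to be isomorphisms. Indeed, relabel the values of $f$ by integers. Inequality (4) of \cite{V15} then implies that, outside a set of pairs of measure less than $\eps$, two $n$-blocks have the same type and satisfy $d_f<\eps$. Hence $\sum_t\mu(X_t)^2>1-\eps$, so one type has measure greater than $1-\eps$, and $\Delta_n(f)\le\eps+2\eps/(1-\eps)$.

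\section{Isomorphism of finitely isomorphic filtrations}

\subsection{Finite invariants and numberings}\label{num}

For each type of positive level, fix a list of the pairs (type, weight) of its children, with repetitions. The same lists are used for all filtrations. To \emph{number level $n$} is to number the children of every $n$-block measurably, so that the $i$th child has the type and the weight given in the $i$th entry of the list. This is always possible. The only freedom lies in permuting children of equal type and weight.

Once level $n$ is numbered, each point has an $n$th \emph{letter}
$$u_n(x)=\bigl(\text{the type of }C_n(x),\ \text{the number of }C_{n-1}(x)\text{ in }C_n(x)\bigr).$$
It is constant on $(n-1)$-blocks, and it determines the type and the weight of $C_{n-1}(x)$. If levels $1,\dots,n$ are numbered, each point has a \emph{word} $w_n=(u_1,\dots,u_n)$; the word $w_0$ is empty. Inside an $n$-block, the $k$-blocks are the level sets of $(u_{k+1},\dots,u_n)$. Induction on $n$ gives the following property.
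\begin{itemize}
\item[$(*)$] The map $w_n$ is one-to-one on every $n$-block $C$. The set $w_n(C)$ and the image of $\mu^C$ on it depend only on the type of $C$, and not on the filtration or the numbering.
\end{itemize}

A numbering of all levels is \emph{generating} if its letters generate $\A_0$ mod $0$.

\subsection{The isomorphism theorem}\label{iso}

\begin{Th}\label{main}
A filtration of finite type satisfies the rigid criterion if and only if it has a generating numbering. Two finitely isomorphic filtrations satisfying this criterion are isomorphic.
\end{Th}

The proof rests on the fact that any numbering of the lower levels can be continued, unchanged, so as to capture a prescribed function.

\begin{Lem}
Assume the rigid criterion, and let levels $1,\dots,m$ be numbered in any way, where $m\ge0$. For every finite-valued measurable $f$ and every $\eps>0$, there are $n>m$ and a numbering of levels $m+1,\dots,n$ such that $f$ agrees with a function of $w_n$ outside a set of measure less than $\eps$.
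\end{Lem}

\begin{proof}
Let $g(x)$ be the table of values of $f$ on the $m$-block of $x$:
$$g(x)=\{(w_m(z),f(z)):z\in C_m(x)\}.$$
The function $g$ has finitely many values and is constant on $m$-blocks. Since $w_m$ is one-to-one on each $m$-block,
\begin{equation}\label{table}
g(x)=g(y)\ \text{ and }\ w_m(x)=w_m(y)\quad\Longrightarrow\quad f(x)=f(y).
\end{equation}

Take $n>m$ with $\Delta_n(g)<\eps$. In each type $t$ of level $n$, choose a block $R_t$ for which $\int_{X_t}d_g(C_n(x),R_t)\,d\mu(x)$ is at most its mean over the blocks of that type. Map each block $C$ of type $t$ onto $R_t$ by an isomorphism attaining $d_g(C,R_t)$, using the identity on $R_t$ itself. Together these isomorphisms form a map $\sigma:X\to\bigcup_tR_t$ with
$$\mu\{x:g(x)\ne g(\sigma x)\}\le\Delta_n(g)<\eps .$$
Number levels $m+1,\dots,n$ inside each $R_t$, and pull these numbers back by $\sigma$. Then $u_k(x)=u_k(\sigma x)$ for $m<k\le n$.

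For $x\in X_t$, let $x^*$ be the point of $R_t$ with $w_n(x^*)=w_n(x)$. It exists and is unique by $(*)$, and it depends only on $w_n(x)$, whose last letter records $t$. The points $x^*$ and $\sigma x$ of $R_t$ have the same letters $u_{m+1},\dots,u_n$. So they lie in one $m$-block, and $g(x^*)=g(\sigma x)$. By \eqref{table}, we have $f(x)=f(x^*)$ whenever $g(x)=g(\sigma x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume the criterion. Apply the lemma for $j=1,2,\dots$ in turn, with $f(x)=2^{-j}\lfloor2^jx\rfloor$ and $\eps=2^{-j}$, each time continuing the numbering already made. All levels become numbered, and the function $x$ is a limit in measure of functions of words. So the numbering is generating.

Conversely, take a generating numbering. Given a finite-valued $f$ and $\eps>0$, there is $m$ such that $f$ agrees with a function of $w_m$ outside a set $B$ with $\mu(B)<\eps$. For two $n$-blocks $C,C'$ of the same type, $n\ge m$, matching equal words is an isomorphism by $(*)$. Therefore $d_f(C,C')\le\mu^C(B)+\mu^{C'}(B)$, and $\Delta_n(f)<2\eps$.

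To prove the last assertion, note that a generating numbering satisfies
\begin{equation}\label{tail}
\A_n=\sigma(u_{n+1},u_{n+2},\dots)\pmod 0.
\end{equation}
Indeed, these letters are $\A_n$-measurable. For $N>n$, the conditional expectation of a function of $w_N$ given $\A_n$ is a function of $u_{n+1},\dots,u_N$, by $(*)$ and because $u_{n+1}$ determines the type of the $n$-block. Functions of words are dense in $L^1$, so \eqref{tail} follows.

The map $u=(u_1,u_2,\dots)$ is one-to-one mod $0$. It is thus an isomorphism of $(X,\mu)$ onto the space of sequences of letters with the measure $u_*\mu$ (see \cite{R}). By \eqref{tail}, it carries our filtration to the tail filtration. By $(*)$, the measure $u_*\mu$ is determined by the numbers $\mu(X_t)$. Hence a second filtration that satisfies the criterion and is finitely isomorphic to the first is carried to the same tail filtration of the same measure space.
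\end{proof}

A filtration is \emph{homogeneous} if, for each $n$, all $n$-blocks have the same cardinality and uniform conditional measures.

\begin{Cor}
For a homogeneous filtration, standardness, the Markov criterion, the rigid criterion, and the Bernoulli property are equivalent.
\end{Cor}

\begin{proof}
The first two are equivalent by Theorem~\ref{markov}.

Each level has a single type, and all children of a block have equal weights. By Birkhoff's theorem, every doubly stochastic matrix is a convex combination of permutation matrices, so the minimum in \eqref{rec} is attained at a bijection. By induction, an optimal Markov coupling is given by an isomorphism. Thus $d_f\le(\rho^f)_n$ on $n$-blocks for integer-valued $f$, and the Markov criterion implies the rigid one.

The rigid criterion gives a generating numbering. The words are uniformly distributed on the product of the alphabets, so the letters are independent. By \eqref{tail}, the filtration is Bernoulli.

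Finally, let the filtration be Bernoulli, and let $\varphi$ be a function of $y_1,\dots,y_m$. For $n\ge m$, the coupling that keeps $y_1,\dots,y_n$ equal shows that $(\rho^\varphi)_n=0$. Approximating $f$ in $L^1$ by such $\varphi$ and using \eqref{comp}, we obtain the Markov criterion.
\end{proof}

Several ingredients above have a history. Building generators over successive stretches of levels is Vershik's method \cite{V70,V94}. So is the treatment of the restriction of a function to a block as a new function of that block. In the probabilistic accounts of \'Emery and Schachermayer \cite{ES} and Laurent \cite{L}, a comparison with one fixed copy leads to an intermediate ``first-level'' criterion, from which generating innovations are then constructed. These are the closest predecessors of our lemma. Coding points by ordered trees, and the table $g$ used as a coloring, appear in the work of Vershik and Zatitskiy \cite{VZ}, where the order is part of the given data.

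The simplification here is to choose the order, and to make the comparison and the continuation in a single step which leaves the lower levels untouched. The argument in \cite{V15} passes to quotient filtrations, uses the fact that they inherit the criterion, lifts isomorphisms from them, and needs the resulting sequence of isomorphisms to converge. None of these steps occurs above. No intermediate criterion is needed and no errors accumulate. The inhomogeneous case costs only the inclusion of the type in each letter.

\subsection{Examples}\label{ex}

1. Every Bernoulli filtration of finite type, homogeneous or not, has a generating numbering: number the children by the values of $y_n$. Hence a filtration finitely isomorphic to it is isomorphic to it if and only if the rigid criterion holds. In this sense the hypothesis of Theorem~\ref{main} cannot be weakened.

\medskip
2. We show that (B) fails with Definition~\ref{std}. Let $p,q>0$, $p+q=1$, and $p\ne q$. Let $y_0,y_1,\dots$ be the stationary Markov chain on $\{0,1\}$ with transition matrix
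$$\begin{pmatrix}p&q\\ q&p\end{pmatrix},$$
and let $\A_n=\sigma(y_k:k\ge n)$. Compare it with the Bernoulli filtration of independent variables with distribution $(p,q)$. The latter is standard, by the last paragraph of the proof of the corollary, which does not use homogeneity.

\emph{The filtrations are finitely isomorphic.} Put $e_k=y_{k-1}+y_k \bmod 2$. The chain is reversible, so $e_k$ has distribution $(p,q)$ and is independent of $\A_k$. Also $\A_{k-1}=\A_k\vee\sigma(e_k)$. For each $n$, therefore, both spaces are products of $n$ copies of the two-point space $(p,q)$ and a Lebesgue space with a continuous measure, and the first $n$ partitions successively forget the two-point factors.

\emph{The chain is standard.} It is irreducible and aperiodic, so its filtration is ergodic. Take $\rho(y,y')=\sum_k2^{-k}|y_k-y'_k|$ and put $\theta=|p-q|<1$. Run two copies of the chain downward from level $n$, making them agree at each step with the largest possible probability. This is a Markov coupling. Agreement persists, and a disagreement survives a step with probability $\theta$. Hence
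$$\rho_n\le\sum_{k=0}^n2^{-k}\theta^{\,n-k}+2^{-n}\longrightarrow0 .$$

\emph{The filtrations are not isomorphic.} We have $e_k=0$ exactly when $C_{k-1}(y)$ has weight $p$ in $C_k(y)$. An isomorphism would therefore carry the $e_k$ to the Bernoulli coordinates, and the $e_k$ would generate $\A_0$. But they are invariant under the measure-preserving flip $y\mapsto1-y$, and $y_0$ is not.

This pair is Example 2 of \cite{V15}, where the chain is declared nonstandard on the ground that the distance between its two states equals $|p-q|$ at every level. By \eqref{rec}, that distance is in fact $|p-q|^n$. What fails is the rigid criterion: $\Delta_n(y_0)=1/2$ for all $n$. That this chain is standard in the probabilistic sense without being Bernoulli is known, and the example is usually attributed to Vinokurov; cf.\ \cite{ES}.

\end{document}
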